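\documentclass{article}
\usepackage{amsmath, amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\Todorcevic{Todor\v{c}evi\'{c}}
\def\Lucke{L\"{u}cke}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\dom}{dom}
\newcommand{\rs}{\mathord{\upharpoonright}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}

\title{Consistent and Inconsistent Forcing Axioms at \(\kappa^+\)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We show that under CH the forcing axiom for countably compact, well-met posets fails already for stationarily layered posets, and that Shelah's generalization of Martin's Axiom cannot hold relative to two disjoint stationary sets. In the other direction, the axiom for countably compact, well-met, stationarily Knaster posets is consistent with CH, without large cardinals. Both results hold at every uncountable \(\kappa=\kappa^{<\kappa}\). Under GCH they determine exactly the families of stationary sets relative to which these axioms can be forced.
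\end{abstract}

\section{Introduction}
Throughout, \(\kappa\) is an uncountable cardinal with \(\kappa^{<\kappa}=\kappa\). We write \(\lambda=\kappa^+\) and \(E=\{\delta<\lambda:\cf\delta=\kappa\}\). The main case is \(\kappa=\omega_1\) under CH.

Call a poset \textit{\(\kappa\)-compact} if its decreasing chains of length less than \(\kappa\) have greatest lower bounds, and \textit{well-met} if its compatible pairs do. Let \(\mathfrak{C}\) be the class of posets with both properties. The axiom \(FA_\lambda(P)\) says that any \(\lambda\) dense subsets of \(P\) are met by one filter; for a class of posets, it is asserted of each member. Given \(S\subset E\), a poset is \textit{\(S\)-normal} if for each sequence \(\langle p_\delta:\delta\in S\rangle\) of conditions there are a club \(C\) and a regressive \(f\) on \(S\cap C\) such that \(p_\gamma\) and \(p_\delta\) are compatible whenever \(f(\gamma)=f(\delta)\). Baumgartner~\cite{Ba} generalized Martin's Axiom to \(\omega_1\)-linked members of \(\mathfrak{C}\), and Shelah obtained the following.

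\begin{theorem}[Shelah~\cite{Sh80}]\label{shelah}
For \(\kappa=\omega_1\), it is consistent with CH that \(FA_{\omega_2}(P)\) holds for all \(E\)-normal \(P\in\mathfrak{C}\).
\end{theorem}

His iteration theorem also works with the club filter replaced by any normal filter containing \(E\); see~\cite{Sh546,Sh1036}. But normality cannot be relaxed to the Knaster property.

\begin{theorem}[\Todorcevic--Xiong~\cite{TX}]\label{tx}
For \(\kappa=\omega_1\), if CH holds and \(2^{\omega_1}>\omega_2\), then \(FA_{\omega_2}(P)\) fails for some \(\omega_2\)-Knaster \(P\in\mathfrak{C}\).
\end{theorem}

A result of Inamdar, presented by Lambie-Hanson and Rinot~\cite[Section~3.2]{LR1}, gives a counterexample with precaliber \(\lambda\) when \(\kappa\) is a successor cardinal. Related failures appear in~\cite{Lu}, \cite{Sh1036} and~\cite[Section~5]{ACKW}.

As \Todorcevic\ and Xiong point out, normality controls a club of indices and the Knaster property only an unbounded set. We settle what happens in between, where stationarily many indices are controlled. Two chain conditions are relevant.

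A poset is \textit{\(S\)-Knaster} if for each stationary \(T\subset S\) and each sequence \(\langle p_\delta:\delta\in T\rangle\) of conditions there is a stationary \(T'\subset T\) on which the \(p_\delta\) are pairwise compatible. It is \textit{stationarily Knaster} if it is \(E\)-Knaster. The analogues at \(\omega_1\) are studied in~\cite{Kr,Ao}. A poset \(P\) is \textit{\(S\)-layered} if it is the union of an increasing continuous chain \(\langle P_\delta:\delta<\lambda\rangle\) of sets of size at most \(\kappa\) such that, for all \(\delta\in S\) in some club, every \(p\in P\) has a \textit{reduct} in \(P_\delta\). This is an \(r\in P_\delta\) all of whose extensions in \(P_\delta\) are compatible with \(p\). If \(S\) is stationary, such a poset is \textit{stationarily layered} in the sense of Cox~\cite{Co}. For members of \(\mathfrak{C}\),
\[S\text{-layered}\implies S\text{-normal}\implies S\text{-Knaster}.\]

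For a nonempty family \(\F\) of subsets of \(E\), let \(\mathfrak{L}(\F)\) consist of the members of \(\mathfrak{C}\) that are \(S\)-layered for some \(S\in\F\). Let \(\mathfrak{K}(\F)\) consist of those that are \(S\)-Knaster for some \(S\in\F\). Say that \(\F\) is \textit{diagonally stationary} if for every sequence \(\langle S_\xi:\xi<\lambda\rangle\) from \(\F\) the set \(\{\delta\in E:\delta\in S_\xi\text{ for all }\xi<\delta\}\) is stationary.

\begin{theorem}\label{neg}
If \(\F\) is not diagonally stationary, then \(FA_\lambda(\mathfrak{L}(\F))\) fails. In particular, given any two disjoint stationary subsets of \(E\), there is a poset \(P\in\mathfrak{C}\) of size at most \(\lambda\) which is layered on one of them and for which \(FA_\lambda(P)\) fails.
\end{theorem}

In such a poset every \(\lambda\)-sequence of conditions is centered on a stationary set of indices (Lemma~\ref{layered}). So Theorem~\ref{neg} contains both Theorem~\ref{tx} and the precaliber result. Our second theorem shows that its hypothesis on \(\F\) is exactly right, even for the much larger class \(\mathfrak{K}(\F)\).

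\begin{theorem}\label{pos}
Assume GCH and let \(\F\) be diagonally stationary. There is a forcing which preserves cofinalities, adds no sequences of ordinals of length less than \(\kappa\), keeps the members of \(\F\) stationary, and forces \(2^\kappa=\lambda^+\) together with \(FA_\lambda(\mathfrak{K}(\F))\).

In particular, if ZFC is consistent, then so is ZFC + CH + \(2^{\omega_1}=\omega_3\) + \(FA_{\omega_2}\) for all countably compact, well-met, stationarily Knaster posets.
\end{theorem}

\section{Layered Posets and Normal Ideals}
For a family \(\mathcal{G}\) of subsets of \(E\), let \(\langle\mathcal{G}\rangle\) be the collection of all \(Z\subset E\) carrying a regressive function each of whose fibers is bounded or contained in a member of \(\mathcal{G}\). As is well known, this is the least normal ideal on \(E\), possibly improper, that includes \(\mathcal{G}\). It contains all nonstationary subsets of \(E\) and is closed under diagonal unions and unions of size \(\kappa\). Put
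\[\I=\langle\{E\setminus S:S\in\F\}\rangle.\]
By the pressing-down lemma, \(\F\) is diagonally stationary if and only if \(E\notin\I\).

A set of conditions is \textit{centered} if each of its finite subsets has a lower bound. Given a sequence of conditions, we call a set of indices \textit{linked} if the corresponding conditions are pairwise compatible, and \textit{centered} if they form a centered set.

\begin{lemma}\label{glb}
If \(P\in\mathfrak{C}\), then every nonempty centered subset of \(P\) of size less than \(\kappa\) has a greatest lower bound.
\end{lemma}
\begin{proof}
We use induction on the size. The finite case follows from well-metness. Enumerate an infinite set in the order type of its cardinality. The greatest lower bounds of the proper initial segments form a decreasing chain, and the greatest lower bound of this chain is as required.
\end{proof}

The next lemma is a form of the known fact that layered posets are Knaster; see~\cite{Co}.

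\begin{lemma}\label{layered}
Let \(P\in\mathfrak{C}\) be \(S\)-layered and let \(\langle p_\delta:\delta\in S\rangle\) be a sequence from \(P\). Then \(S\) belongs to the normal ideal generated by the centered sets of indices. Hence \(P\) is \(S\)-normal and \(S\)-Knaster.
\end{lemma}
\begin{proof}
After discarding a nonstationary set, we may assume for every \(\delta\in S\) that \(P_\delta\) is closed under meets of compatible pairs, contains \(p_\gamma\) for all \(\gamma\in S\cap\delta\), and contains a reduct \(r_\delta\) of \(p_\delta\). Each \(r_\delta\) lies in some \(P_i\) with \(i<\delta\), and \(|P_i|\le\kappa\). So it suffices to show that \(\{\delta:r_\delta=r\}\) is centered for each \(r\). Given \(\delta_1<\dots<\delta_k\) in this set, let \(s_0=r\) and \(s_j=s_{j-1}\wedge p_{\delta_j}\). These meets exist because \(s_{j-1}\) is an extension of \(r\) in \(P_{\delta_j}\).
\end{proof}

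\section{Coloring the Splitting Graphs}
We now prove Theorem~\ref{neg}. The final step is modeled on Shelah's theorem that ladder system uniformization fails on \(E\) (see~\cite[Appendix, Section~3]{PIF} and~\cite[Section~1]{Sh1036}). We combine it with the observation that the relevant posets are layered away from the set on which they act. For uniformization at \(\omega_1\), the corresponding observation appears in~\cite{Ao}.

For each limit \(\delta<\lambda\) fix an increasing cofinal map \(\ell_\delta:\cf\delta\to\delta\). Let \(\ell_0=\emptyset\) and \(\ell_{\delta+1}=\langle\delta\rangle\). Note that \(\ell_\delta\) determines \(\delta\). For distinct \(\gamma,\delta\in E\), let \(\Delta(\gamma,\delta)\) be the least \(i\) with \(\ell_\gamma(i)\ne\ell_\delta(i)\). Given \(f:\lambda\to\kappa\), the \textit{splitting graph} of \(f\) joins distinct \(\gamma,\delta\in E\) when
\[f(\ell_\gamma(i))\neq f(\ell_\delta(i))\quad\text{for } i=\Delta(\gamma,\delta).\]
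For \(X\subset E\), let \(P(f,X)\) be the set of partial functions from \(X\) to \(\kappa\) of size less than \(\kappa\) which give different values to adjacent points, ordered by reverse inclusion. Greatest lower bounds are given by unions, so \(P(f,X)\in\mathfrak{C}\). The conditions defined at a given point of \(X\) form a dense set. Thus \(FA_\lambda(P(f,X))\) yields a coloring of the graph on \(X\) with \(\kappa\) colors.

\begin{lemma}\label{split}
\(P=P(f,X)\) is \((E\setminus X)\)-layered.
\end{lemma}
\begin{proof}
Take an increasing continuous chain \(\langle M_\delta:\delta<\lambda\rangle\) of elementary submodels of a large \(H(\theta)\), of size \(\kappa\) and containing all the parameters, with \(\delta\in M_{\delta+1}\) and \({}^{<\kappa}M_\delta\subset M_{\delta+1}\). Let \(P_\delta=P\cap M_\delta\). Suppose that \(\delta\in E\setminus X\) and \(M_\delta\cap\lambda=\delta\). Then \(M_\delta\) is closed under sequences of length less than \(\kappa\).

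Let \(p\in P\), and list \(\dom p\setminus\delta\) as \(\langle\beta_j:j<\nu\rangle\) with \(\nu<\kappa\). Since \(\delta\notin X\), each \(\beta_j\) is above \(\delta\), so there is a least \(i_j<\kappa\) with \(\ell_{\beta_j}(i_j)\ge\delta\). Both \(p\rs\delta\) and the sequence
\[\big\langle (p(\beta_j),\ \ell_{\beta_j}\rs i_j,\ f(\ell_{\beta_j}(i_j))):j<\nu\big\rangle\]
belong to \(M_\delta\). By elementarity there are \(p'\in P_\delta\) extending \(p\rs\delta\) and \(\beta'_j\in\dom p'\) such that
\[p'(\beta'_j)=p(\beta_j),\qquad \ell_{\beta'_j}\rs i_j=\ell_{\beta_j}\rs i_j,\qquad f(\ell_{\beta'_j}(i_j))=f(\ell_{\beta_j}(i_j)).\]

Suppose that \(\gamma\in X\cap\delta\) is adjacent to \(\beta_j\), and let \(i=\Delta(\gamma,\beta_j)\). Then \(i\le i_j\), because \(\ell_\gamma(i_j)<\delta\). Hence \(\ell_\gamma\rs i=\ell_{\beta'_j}\rs i\) and
\[f(\ell_\gamma(i))\ne f(\ell_{\beta_j}(i))=f(\ell_{\beta'_j}(i)).\]
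So \(\gamma\) is also adjacent to \(\beta'_j\). It follows that \(q\cup p\) is a condition for every \(q\le p'\) in \(P_\delta\), and \(p'\) is a reduct of \(p\).
\end{proof}

Suppose now that \(\F\) is not diagonally stationary and that \(FA_\lambda(\mathfrak{L}(\F))\) holds. Since \(E\in\I\), there is a regressive \(h\) on \(E\) each of whose fibers is bounded or disjoint from a member of \(\F\). For any \(f:\lambda\to\kappa\), the splitting graph of \(f\) can be colored with \(\kappa\) colors on each fiber. This is trivial for bounded fibers and follows from Lemma~\ref{split} for the others. Let \(c_f:E\to\kappa\) be the union of such colorings.

Define \(f_n:\lambda\to\kappa\) by recursion on \(n<\omega\). Let \(f_0=0\). Using \(\kappa^{<\kappa}=\kappa\), let \(f_{n+1}(\delta)\) be a code in \(\kappa\) for
\[\begin{cases}(0,\ f_n\circ\ell_\delta)&\text{if }\delta\notin E,\\ (1,\ f_n(h(\delta)),\ c_{f_n}(\delta))&\text{if }\delta\in E.\end{cases}\]
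Write \(\gamma\sim\delta\) if \(f_n(\gamma)=f_n(\delta)\) for all \(n\). As \(\kappa^\omega<\lambda\), there are \(\gamma<\delta\) with \(\gamma\sim\delta\). Choose such a pair with \(\delta\) least. Either both ordinals are in \(E\) or neither is.

If neither is, then \(\ell_\gamma\) and \(\ell_\delta\) have the same length, and \(\ell_\gamma(i)\sim\ell_\delta(i)\) for every \(i\). By minimality \(\ell_\gamma=\ell_\delta\), which is impossible. If both are, then \(h(\gamma)\sim h(\delta)\), so \(h(\gamma)=h(\delta)\) by minimality. Since \(c_{f_n}(\gamma)=c_{f_n}(\delta)\), the two ordinals are not adjacent in the splitting graph of any \(f_n\). Thus \(\ell_\gamma(i)\sim\ell_\delta(i)\) for \(i=\Delta(\gamma,\delta)\). These are distinct ordinals below \(\delta\), a contradiction. This proves Theorem~\ref{neg}.

\section{Traces of Models under \(\Box_\lambda\)}
From here to the end of Section~\ref{final} we assume GCH and \(E\notin\I\). Jensen's forcing for \(\Box_\lambda\) has size \(2^\lambda\) and adds no \(\lambda\)-sequences of ordinals (see~\cite{CFM}), so it preserves cofinalities and our assumptions. We may therefore fix a sequence \(\langle C_\eta:\eta<\lambda^+\text{ limit}\rangle\) in which \(C_\eta\) is a club in \(\eta\) of order type at most \(\lambda\), and \(C_\zeta=C_\eta\cap\zeta\) for each limit point \(\zeta<\eta\) of \(C_\eta\). Fix also surjections \(e_\eta:\lambda\to\eta\) for \(0<\eta<\lambda^+\). For \(\delta<\lambda\), put \(a^\delta_\eta=e_\eta[\delta]\) and \(a^\delta_0=\emptyset\).

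A \textit{model} is an \(M\prec H(\lambda^{++})\) of size \(\kappa\) in the ground model which contains these two sequences and for which \(\delta_M=M\cap\lambda\) is an ordinal in \(E\). If \(\eta\in M\cap\lambda^+\), then \(M\cap\eta=a^{\delta_M}_\eta\). Let \(E_\alpha\) be the set of all \(\delta_M\) with \(\alpha\in M\). Then \(E\setminus E_\alpha\) is nonstationary, and
\[\text{if }\delta\in E_\alpha\text{ and }\xi\in a^\delta_\alpha,\text{ then }\delta\in E_\xi\text{ and }a^\delta_\xi=a^\delta_\alpha\cap\xi.\]
Our only use of the square sequence is the following argument, which is of a familiar kind.

\begin{lemma}\label{trace}
Let \(N,M\) be models with \(\delta_N<\delta_M\), and let \(\eta\in N\cap\lambda^+\) and \(\alpha\in M\cap\lambda^+\). Then \(N\cap M\cap\eta\cap\alpha\in M\).
\end{lemma}
\begin{proof}
First consider any model \(L\) and a limit ordinal \(\zeta\) such that \(L\cap\zeta\) is cofinal in \(\zeta\) and \(L\) meets \([\zeta,\lambda^+)\). If \(\zeta\in L\), then \(\otp C_\zeta<\lambda\) because \(\cf\zeta\le\kappa\). Hence \(\otp C_\zeta<\delta_L\). If \(\zeta\notin L\), let \(\zeta'\) be the least ordinal of \(L\) above \(\zeta\). By elementarity \(L\cap C_{\zeta'}\) is cofinal in \(\zeta\), so \(\zeta\in C_{\zeta'}\setminus L\), and therefore \(\otp C_{\zeta'}=\lambda\). The set \(L\cap C_{\zeta'}\) consists of the first \(\delta_L\) elements of \(C_{\zeta'}\), and so it equals \(C_{\zeta'}\cap\zeta=C_\zeta\). Hence \(\otp C_\zeta=\delta_L\).

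Now let \(x=N\cap M\cap\lambda^+\) and \(m=\min(\eta,\alpha)\). For \(\zeta\in x\), the set \(N\cap\zeta=a^{\delta_N}_\zeta\) is both an element and a subset of \(M\). In particular \(x\) is an initial segment of \(N\cap\lambda^+\). If there is \(\zeta\in x\setminus m\), then \(m\in M\), and \(x\cap m=(N\cap\zeta)\cap m\in M\).

Otherwise \(x\subset m\). Let \(\zeta=\sup x\), a limit ordinal. The first paragraph applied to \(N\) gives \(\otp C_\zeta\le\delta_N<\delta_M\) and \(C_\zeta\subset N\). Applied to \(M\), it then gives \(\zeta\in M\). Thus \(x=N\cap\zeta=\bigcup_{\xi\in C_\zeta}a^{\delta_N}_\xi\in M\).
\end{proof}

\section{An Iteration with Side Conditions}
The plan is to treat each candidate poset in one of two ways. If it is normal modulo a certain ideal, we force with it. If not, we add a stationary set witnessing that it is not stationarily Knaster. To protect that witness we shoot clubs which make all of its linked subsets nonstationary. The clubs are added with small conditions and intervals, as in Baumgartner's club forcing (see~\cite{AS}). We preserve \(\lambda\) by using traces of models as side conditions, in the spirit of \Todorcevic's method and of the iterations of Asper\'o and Mota~\cite{AM}.

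A \textit{precondition} is a set of fewer than \(\kappa\) objects of the following kinds:
\begin{enumerate}
\item \textit{points} \((\xi,x)\), where \(\xi<\lambda^+\) and \(x<\lambda\);
\item \textit{gaps} \((\xi,u)\), where \(\xi<\lambda^+\) and \(u=(\zeta,\zeta']\) for some \(\zeta<\zeta'<\lambda\);
\item \textit{promises} \((\delta,a,b)\), where \(\delta=\delta_M\) and \(a=M\cap\eta\) for some model \(M\) and some \(\eta\in M\cap\lambda^+\), and \(b\) is a finite subset of \(a\). We call \(\delta\) the \textit{rank} of the promise.
\end{enumerate}
A point \((\xi,x)\) will put \(x\) into a filter on the \(\xi\)-th iterand. A promise \((\delta,a,b)\) will put \(\delta\) into a set \(O_\xi\) for each \(\xi\in a\), and among these \(\xi\) it will put \(\delta\) into a set \(T_\xi\) exactly when \(\xi\in b\). A gap \((\xi,u)\) will keep \(u\) out of \(O_\xi\).

The restriction of \((\delta,a,b)\) to \(\alpha\) is \((\delta,a\cap\alpha,b\cap\alpha)\), which is again a promise. We obtain \(p\rs\alpha\) from \(p\) by restricting all promises and deleting the points and gaps with \(\xi\ge\alpha\). Say that \(q\) \textit{includes} an object if it is a member of \(q\) or a restriction of a promise in \(q\). Let \(q\le p\) if \(q\) includes every member of \(p\). We identify \(p\) and \(q\) when \(p\le q\le p\); this does not affect the definitions below. Write \(p(\xi)=\{x:(\xi,x)\text{ is a point in }p\}\). A precondition \(p\) is \textit{coherent} if
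\begin{enumerate}[(C1)]
\item whenever \((\delta,a,b),(\delta,a',b')\in p\), the sets \(b\) and \(b'\) agree on \(a\cap a'\);
\item whenever a gap \((\xi,u)\) and a promise \((\delta,a,b)\) are in \(p\) and \(\xi\in a\), we have \(\delta\notin u\).
\end{enumerate}
If \(q\) is coherent and \(q\le p\), then \(p\cup q\) is coherent.

We define posets \(P_\alpha\) for \(\alpha\le\lambda^+\) by recursion. At each stage \(\xi<\lambda^+\) we choose \(P_\xi\)-names for a poset \(Q_\xi\in\mathfrak{C}\) on a nonempty subset of \(\lambda\), a set \(Z_\xi\subset E\), and a graph \(\Gamma_\xi\) on \(E\). Let \(\varphi_\xi(p)\) be the statement
\begin{quote}
\(p(\xi)\) is a subset of \(Q_\xi\) with a lower bound, and \(\delta\notin Z_\xi\) for every \((\delta,a,b)\in p\) with \(\xi\in a\).
\end{quote}
Then \(P_\alpha\) consists of the coherent \(p\) with \(p=p\rs\alpha\) such that, for all \(\xi<\alpha\), \(p\rs\xi\in P_\xi\) and \(p\rs\xi\Vdash\varphi_\xi(p)\). The posets increase with \(\alpha\), their union is \(P_{\lambda^+}\), and \(|P_\alpha|\le\lambda\) for \(\alpha<\lambda^+\). The next two lemmas do not depend on the choice of the names.

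\begin{lemma}\label{glue}
Let \(\beta\le\alpha\), let \(s=s\rs\alpha\) be coherent, and let \(r\in P_\beta\) with \(r\le s\rs\beta\). Suppose that for each \(\xi\in[\beta,\alpha)\), every \(t\in P_\xi\) below both \(r\) and \(s\rs\xi\) forces \(\varphi_\xi(s)\). Then \(r\cup s\in P_\alpha\).
\end{lemma}
\begin{proof}
A failure of coherence between \(r\) and \(s\) would already occur between \(r\) and \(s\rs\beta\). So \(r\cup s\) is coherent. We check by induction that \((r\cup s)\rs\xi\) belongs to \(P_\xi\) and, if \(\xi<\alpha\), forces \(\varphi_\xi(r\cup s)\). Membership follows from the induction hypothesis. For \(\xi<\beta\), the statement \(\varphi_\xi(r\cup s)\) is equivalent to \(\varphi_\xi(r)\), which is forced by \(r\rs\xi\). For \(\xi\ge\beta\) it is equivalent to \(\varphi_\xi(s)\), and we take \(t=(r\cup s)\rs\xi\).
\end{proof}

\begin{lemma}\label{basic}
\begin{enumerate}[(a)]
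\item If \(\beta\le\alpha\), \(p\in P_\alpha\), \(r\in P_\beta\) and \(r\le p\rs\beta\), then \(r\cup p\in P_\alpha\). So \(P_\beta\) is a complete suborder of \(P_\alpha\), and restriction is a projection.
\item The union of a decreasing chain in \(P_\alpha\) of length less than \(\kappa\) is in \(P_\alpha\).
\item \(P_{\lambda^+}\) has the \(\lambda^+\)-chain condition.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), apply Lemma~\ref{glue} with \(s=p\). For (b), the union \(s\) is coherent, and each \(t\le s\rs\xi\) in \(P_\xi\) forces \(\varphi_\xi(s)\) by Lemma~\ref{glb}. Apply Lemma~\ref{glue} with \(\beta=0\) and \(r=s\rs0\).

For (c), let \(p_\alpha\) be given for all \(\alpha<\lambda^+\) of cofinality \(\lambda\). Each \(p_\alpha\rs\alpha\) lies in some \(P_\beta\) with \(\beta<\alpha\). By pressing down there are \(\alpha<\alpha'\) with \(p_\alpha\rs\alpha=p_{\alpha'}\rs\alpha'\) and \(p_\alpha\in P_{\alpha'}\). These two conditions are compatible by (a).
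\end{proof}

We now choose the names. Let \(G_\alpha\) be generic for \(P_\alpha\), where \(\alpha<\lambda^+\). Lemma~\ref{main} will show inductively that \(\lambda\) is preserved, so normal ideals on \(E\) make sense in \(V[G_\alpha]\). There we define
\begin{align*}
A_\alpha&=\{\delta\in E_\alpha:\text{a member of }G_\alpha\text{ includes some }(\delta,a^\delta_\alpha,b)\},\\
T_\beta&=\{\delta:\text{a member of }G_{\beta+1}\text{ includes some }(\delta,a,b)\text{ with }\beta\in b\}\quad(\beta<\alpha).
\end{align*}
By (C1), a condition including \((\delta,a,b)\) with \(\beta\in a\setminus b\) forces \(\delta\notin T_\beta\). Let \(J_\alpha\) be the normal ideal of \(V[G_\alpha]\) generated by
\begin{itemize}
\item the members of the ground model ideal \(\I\),
\item the set \(E\setminus A_\alpha\), and
\item the \(\Gamma_\beta\)-independent subsets of \(T_\beta\), for all \(\beta<\alpha\).
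\end{itemize}

A bookkeeping function supplies \(P_\alpha\)-names for a set \(Z^*_\alpha\subset E\) and a relation \(Q^*_\alpha\) on \(\lambda\). As \(2^\lambda=\lambda^+\), we can arrange that every nice name of either kind, for any \(P_\beta\) with \(\beta<\lambda^+\), is supplied at unboundedly many stages. Let \(Z_\alpha=Z^*_\alpha\) if this set is in \(J_\alpha\), and let \(Z_\alpha=\emptyset\) otherwise. By default \(Q_\alpha\) is the one-point poset and \(\Gamma_\alpha\) is the complete graph. If \(\alpha>0\) and \(Q^*_\alpha\) is a nonempty poset in \(\mathfrak{C}\), we make one of the following changes.

\medskip\noindent\textit{Case 1.} For every sequence \(\langle x_\delta:\delta\in E\rangle\) from \(Q^*_\alpha\), the normal ideal generated by \(J_\alpha\) and the linked sets of indices is improper. Then let \(Q_\alpha=Q^*_\alpha\).

\medskip\noindent\textit{Case 2.} Otherwise. Choose a sequence for which this ideal is proper, and let \(\Gamma_\alpha\) join \(\gamma\) and \(\delta\) exactly when \(x_\gamma\) and \(x_\delta\) are incompatible.

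\medskip
Finally, let \(K_\alpha\) be the normal ideal of \(V[G_\alpha]\) generated by \(J_\alpha\) and the \(\Gamma_\alpha\)-independent sets. In Case~2 it is proper. All conditions of \(P_0\) are compatible, so \(V[G_0]=V\), \(A_0=E_0\), and \(K_0=\I\) is proper as well. In every case \(Q_\alpha\) has the following property in \(V[G_\alpha]\).
\begin{itemize}
\item[\((*)\)] If \(B\subset E\) and \(\langle x_\delta:\delta\in B\rangle\) is a sequence from \(Q_\alpha\), then there are \(Y\in J_\alpha\) and a regressive \(f\) on \(E\) such that \(x_\gamma\) and \(x_\delta\) are compatible whenever \(\gamma,\delta\in B\setminus Y\) and \(f(\gamma)=f(\delta)\).
\end{itemize}

\section{Pressing Down in the Quotients}
Fix \(\beta<\lambda^+\) and work in \(V[G_\beta]\). For \(\beta\le\alpha<\lambda^+\), let
\[R_\alpha=\{q\in P_\alpha:q\rs\beta\in G_\beta\}\]
be the quotient forcing. By Lemma~\ref{basic} it is closed under unions of decreasing chains of length less than \(\kappa\), and restriction projects it onto \(R_\xi\) for \(\beta\le\xi\le\alpha\). Lemma~\ref{glue} takes the following form.

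\begin{lemma}\label{qglue}
Let \(s=s\rs\alpha\) be coherent, with \(s\rs\beta\) extended by a member of \(G_\beta\). Suppose that for each \(\xi\in[\beta,\alpha)\), every \(t\le s\rs\xi\) in \(R_\xi\) forces \(\varphi_\xi(s)\) over \(V[G_\beta]\). Then \(s\) is extended by a member of \(R_\alpha\).
\end{lemma}
\begin{proof}
Since \(P_\beta\) is \(\kappa\)-closed, \(s\in V\). Choose \(r\le s\rs\beta\) in \(G_\beta\) forcing the last hypothesis. Then the hypotheses of Lemma~\ref{glue} hold in \(V\), so \(r\cup s\in R_\alpha\).
\end{proof}

For \(\delta\in E_\alpha\), let \(R^\delta_\alpha\) be the set of \(q\in R_\alpha\) which include a promise
\[(\delta,a^\delta_\alpha,b)\quad\text{with}\quad b\setminus\beta=\{\beta\}\cap a^\delta_\alpha.\]
For other \(\delta\) let \(R^\delta_\alpha=\emptyset\). These sets are open. A condition \(q\in R^\delta_\alpha\) forces \(\delta\in A_\alpha\). Moreover, if \(\xi\in a^\delta_\alpha\setminus\beta\), then \(q\rs\xi\in R^\delta_\xi\), and \(q\) forces that \(\delta\in T_\xi\) if and only if \(\xi=\beta\).

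By \textit{almost all \(\delta\)} we mean all \(\delta\in E\) outside a set in \(K_\beta\). If \(Y_\xi\in K_\beta\) for \(\xi\in[\beta,\alpha)\), then normality shows that almost all \(\delta\) avoid \(Y_\xi\) for every \(\xi\in a^\delta_\alpha\setminus\beta\).

\begin{lemma}\label{main}
Let \(\alpha<\lambda^+\). Then \(P_\alpha\) preserves \(\lambda\), and for each \(\beta\le\alpha\) the following hold in \(V[G_\beta]\).
\begin{enumerate}[(i)]
\item If \(p\in R_\alpha\), then for almost all \(\delta\) there is \(q\le p\) in \(R^\delta_\alpha\).
\item If \(q_\delta\in R^\delta_\alpha\) for \(\delta\in B\), then \(B\) belongs to the normal ideal generated by \(K_\beta\) and the sets of indices that are linked in \(R_\alpha\).
\item If \(\dot Z\) is an \(R_\alpha\)-name for a member of \(J_\alpha\), then for almost all \(\delta\) every condition in \(R^\delta_\alpha\) forces \(\delta\notin\dot Z\).
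\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on \(\alpha\). Once \(\lambda\) is known to be preserved, the case \(\beta=\alpha\) is immediate, since then \(R_\alpha=G_\alpha\) is directed and \(E\setminus A_\alpha\in J_\alpha\subset K_\alpha\). So let \(\beta<\alpha\). We prove (i) and (ii), then the preservation of \(\lambda\), and then (iii).

\medskip\noindent\textit{Proof of (i).} For \(\xi\in[\beta,\alpha)\), apply (iii) at \(\xi\) to the name for \(Z_\xi\). It follows that almost all \(\delta\) have the following properties:
\begin{itemize}
\item \(\delta\in E_\alpha\cap A_\beta\) and \(\beta\in a^\delta_\alpha\);
\item \(\delta\) is above the ranks of all promises in \(p\) and the intervals of all gaps in \(p\);
\item for each \(\xi\in a^\delta_\alpha\setminus\beta\), every member of \(R^\delta_\xi\) forces \(\delta\notin Z_\xi\).
\end{itemize}
For such a \(\delta\), let \((\delta,a^\delta_\beta,b)\) be included in a member of \(G_\beta\), and put
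\[s=p\cup\{(\delta,a^\delta_\alpha,b\cup\{\beta\})\}.\]
Then \(s\) is coherent and \(s\rs\beta\) is extended by a member of \(G_\beta\). Let \(\xi\in[\beta,\alpha)\) and let \(t\le s\rs\xi\) be in \(R_\xi\). Then \(t\) forces \(\varphi_\xi(p)\). If \(\xi\in a^\delta_\alpha\), then \(t\in R^\delta_\xi\), so \(t\) also forces \(\delta\notin Z_\xi\). Lemma~\ref{qglue} now gives the required \(q\).

\medskip\noindent\textit{Proof of (ii).} We begin with the \(\omega\)-step argument of Shelah~\cite{Sh80}. Let \(q^0_\delta=q_\delta\), and suppose that \(\langle q^n_\delta:\delta\in B\rangle\) is defined. For \(\xi\in[\beta,\alpha)\), apply \((*)\) in \(V[G_\xi]\) to the greatest lower bounds of those nonempty sets \(q^n_\delta(\xi)\) for which \(q^n_\delta\rs\xi\in G_\xi\). This gives \(R_\xi\)-names \(\dot Y^n_\xi\) for a member of \(J_\xi\) and \(\dot f^n_\xi\) for a regressive function on \(E\), such that the following is forced.
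\begin{itemize}
\item[\((\dagger)\)] If \(\gamma,\delta\in B\setminus\dot Y^n_\xi\), \(\dot f^n_\xi(\gamma)=\dot f^n_\xi(\delta)\), and \(q^n_\gamma\rs\xi,\,q^n_\delta\rs\xi\in G_\xi\), then \(q^n_\gamma(\xi)\cup q^n_\delta(\xi)\) has a lower bound in \(Q_\xi\).
\end{itemize}
Using the closure of \(R_\alpha\), choose \(q^{n+1}_\delta\le q^n_\delta\) so that, for each of the fewer than \(\kappa\) many \(\xi\ge\beta\) with \(q^n_\delta(\xi)\ne\emptyset\), the condition \(q^{n+1}_\delta\rs\xi\) decides \(\dot f^n_\xi(\delta)\). Call the value \(i(\delta,\xi,n)\). Let \(p_\delta=\bigcup_n q^n_\delta\), which is in \(R^\delta_\alpha\).

Fix in \(V\) an increasing continuous chain \(\langle M_\delta:\delta<\lambda\rangle\) of elementary submodels of \(H(\lambda^{++})\) of size \(\kappa\), containing \(\alpha\) and our two fixed sequences, whose union includes \(\lambda\) and hence \(\alpha\). We use (iii) below \(\alpha\) and remove a set in \(K_\beta\) from \(B\), so that for all \(\delta\in B\):
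\begin{itemize}
\item \(p_\delta\rs\xi\Vdash\delta\notin\dot Y^n_\xi\) for all \(\xi\in a^\delta_\alpha\setminus\beta\) and \(n<\omega\);
\item \(M_\delta\cap\lambda=\delta\), so that \(M_\delta\) is a model and \(M_\delta\cap\alpha=a^\delta_\alpha\);
\item if \(\gamma\in B\cap\delta\), then \(M_\delta\) contains every ordinal occurring in \(p_\gamma\), including the elements of the sets \(a\) in its promises.
\end{itemize}
Let \(d(\delta)\) be the list of the following three sets:
\begin{itemize}
\item the gaps of \(p_\delta\) that belong to \(M_\delta\);
\item the triples \((\varepsilon,a\cap M_\delta,b\cap M_\delta)\), for promises \((\varepsilon,a,b)\in p_\delta\) with \(\varepsilon<\delta\);
\item the triples \((\xi,n,i(\delta,\xi,n))\), for those \(\xi\in M_\delta\) and \(n\) where this is defined.
\end{itemize}
All three are subsets of \(M_\delta\) of size less than \(\kappa\); for the second we use Lemma~\ref{trace}. As \(\cf\delta=\kappa\), they are subsets of some \(M_j\) with \(j<\delta\), and each \(M_j\) has only \(\kappa\) such subsets. So \(B\) lies in the normal ideal generated by the sets on which \(d\) is constant. It remains to show that if \(\gamma<\delta\) are in \(B\) and \(d(\gamma)=d(\delta)\), then \(s=p_\gamma\cup p_\delta\) satisfies the hypotheses of Lemma~\ref{qglue}.

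We first check coherence. If \((\varepsilon,a,b)\in p_\delta\) and \(\varepsilon<\delta\), then \(p_\gamma\) has a promise \((\varepsilon,a',b')\) with
\[a'\cap M_\gamma=a\cap M_\delta\quad\text{and}\quad b'\cap M_\gamma=b\cap M_\delta.\]
Call it a \textit{twin} of \((\varepsilon,a,b)\).

For (C1), let \((\varepsilon,a,b)\in p_\delta\) and \((\varepsilon,a'',b'')\in p_\gamma\). Then \(\varepsilon<\delta\) and \(a''\subset M_\delta\), so there is a twin \((\varepsilon,a',b')\). Any \(\xi\in a\cap a''\) lies in \(a'\cap M_\gamma\). Thus \(\xi\in b\) if and only if \(\xi\in b'\), and by coherence of \(p_\gamma\) this holds if and only if \(\xi\in b''\).

For (C2), suppose that a gap \((\xi,u)\) and a promise \((\varepsilon,a,b)\) satisfy \(\xi\in a\) and \(\varepsilon\in u\). If the gap is in \(p_\gamma\) and the promise in \(p_\delta\), then \(\xi\in M_\delta\) and \(\varepsilon<\delta\), so the twin of the promise violates (C2) in \(p_\gamma\). If the gap is in \(p_\delta\) and the promise in \(p_\gamma\), then \(\xi\in M_\delta\cap\alpha=a^\delta_\alpha\) and \(\varepsilon<\delta\). Since \(p_\delta\in R^\delta_\alpha\), we have \(\delta\notin u\). So the interval \(u\) ends below \(\delta\), and the gap belongs to \(M_\delta\). It is therefore also in \(p_\gamma\), which again violates (C2) there. Hence \(s\) is coherent.

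Both \(p_\gamma\rs\beta\) and \(p_\delta\rs\beta\) are in \(G_\beta\), so a member of \(G_\beta\) extends \(s\rs\beta\). Now let \(\xi\in[\beta,\alpha)\) and let \(t\le s\rs\xi\) be in \(R_\xi\). Then \(t\) forces \(\varphi_\xi(p_\gamma)\) and \(\varphi_\xi(p_\delta)\). This gives \(\varphi_\xi(s)\) unless both \(p_\gamma(\xi)\) and \(p_\delta(\xi)\) are nonempty. In that case \(\xi\in M_\delta\), and for all large \(n\) the triple \((\xi,n,i(\delta,\xi,n))\) is listed in \(d(\delta)=d(\gamma)\). Hence \(\xi\in M_\gamma\) and \(i(\gamma,\xi,n)=i(\delta,\xi,n)\). Also \(t\) forces \(\gamma,\delta\notin\dot Y^n_\xi\). By \((\dagger)\), \(t\) forces that \(q^n_\gamma(\xi)\cup q^n_\delta(\xi)\) has a lower bound for all large \(n\). So it forces that \(s(\xi)\) is centered, and Lemma~\ref{glb} gives \(\varphi_\xi(s)\).

\medskip\noindent\textit{Preservation of \(\lambda\).} Take \(\beta=0\), and suppose that \(p\) forces \(\dot g:\kappa\to\lambda\) to be cofinal. By (i), for almost all \(\delta\) there are \(q_\delta\le p\) in \(R^\delta_\alpha\), \(j_\delta<\kappa\) and \(\zeta_\delta\ge\delta\) with \(q_\delta\Vdash\dot g(j_\delta)=\zeta_\delta\). On a linked set on which \(j_\delta\) is constant, \(\zeta_\delta\) is constant too, so such a set is bounded. Then (ii) shows that \(K_0=\I\) is improper, a contradiction.

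\medskip\noindent\textit{Proof of (iii).} As \(R^\delta_\alpha\) is open, it suffices to show that the set \(B\) of those \(\delta\) for which some \(q_\delta\in R^\delta_\alpha\) forces \(\delta\in\dot Z\) is in \(K_\beta\). Let \(\dot h\) name a regressive function on \(\dot Z\) witnessing \(\dot Z\in J_\alpha\). Each of its fibers is
\begin{enumerate}[(1)]
\item contained in some \(Y\in\I\) (this covers the bounded fibers), or
\item disjoint from \(A_\alpha\), or
\item a \(\Gamma_\xi\)-independent subset of \(T_\xi\) for some \(\xi<\alpha\).
\end{enumerate}
Let \(\dot w\) name a function choosing for each \(i<\lambda\) an alternative that holds of the \(i\)-th fiber, together with its parameter \(Y\) or \(\xi\). Extend \(q_\delta\) so that it decides \(\dot h(\delta)=i_\delta\) and \(\dot w(i_\delta)\). By (ii) and the normality of \(K_\beta\), we may assume that \(B\) is linked and that \(i_\delta\) has a constant value \(i\). Then all \(q_\delta\) decide \(\dot w(i)\) in the same way.

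In alternative (1), \(B\subset Y\). In alternative (2), \(B\) is empty, since \(q_\delta\) forces \(\delta\in A_\alpha\). Consider alternative (3). If \(\xi>\beta\), then \(B\) is bounded, because \(q_\delta\) forces \(\delta\notin T_\xi\) as soon as \(\xi\in a^\delta_\alpha\). If \(\xi\le\beta\), then \(\Gamma_\xi\in V[G_\beta]\). Any two members of \(B\) can be forced into one independent set, so \(B\) is \(\Gamma_\xi\)-independent. For \(\xi=\beta\) this gives \(B\in K_\beta\). For \(\xi<\beta\) we also have \(T_\xi\in V[G_\beta]\) and \(B\subset T_\xi\), so \(B\in J_\beta\).
\end{proof}

\section{Forcing the Axiom}\label{final}
Let \(G\) be generic for \(P_{\lambda^+}\). By Lemma~\ref{basic}, no sequences of length less than \(\kappa\) are added, and every subset of \(\lambda\) in \(V[G]\) lies in some \(V[G_\alpha]\) with \(\alpha<\lambda^+\). So \(\lambda\) is preserved by Lemma~\ref{main}. Together with the \(\lambda^+\)-chain condition, this shows that all cofinalities are preserved. Counting names gives \(2^\kappa\le\lambda^+\).

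\begin{lemma}\label{kill}
In \(V[G]\), every \(\Gamma_\beta\)-independent subset of \(T_\beta\) is nonstationary.
\end{lemma}
\begin{proof}
Such a set belongs to \(J_\xi\) for all large \(\xi\), so by the bookkeeping it equals some \(Z_\xi\). Let \(O_\xi\) be the set of \(\delta\) such that a member of \(G\) includes a promise \((\delta,a,b)\) with \(\xi\in a\). By Lemma~\ref{main}(i) with \(\beta=0\), this set is unbounded in \(\lambda\).

Suppose that \(p\rs\xi\) forces \(\delta\in Z_\xi\). Then \(p\) has no promise \((\delta,a,b)\) with \(\xi\in a\). As \(\cf\delta=\kappa\), some \(\zeta<\delta\) bounds the ranks below \(\delta\) of the promises in \(p\). Adding the gap \((\xi,(\zeta,\delta])\) to \(p\) preserves coherence, and so gives a condition by Lemma~\ref{glue}. This condition forces that \(\delta\) is not a limit point of \(O_\xi\). By density, the club of limit points of \(O_\xi\) is disjoint from \(Z_\xi\).
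\end{proof}

\begin{lemma}\label{keep}
If \(B\in V[G_\beta]\) is a subset of \(E\) not in \(K_\beta\), then \(B\cap T_\beta\) is stationary in \(V[G]\).
\end{lemma}
\begin{proof}
Otherwise \(B\cap T_\beta\) is nonstationary in \(V[G_\alpha]\) for some \(\alpha>\beta\), and so belongs to \(J_\alpha\). Work in \(V[G_\beta]\). Take \(p\in R_\alpha\) and a name \(\dot Z\) for a member of \(J_\alpha\) such that \(p\) forces \(\dot Z=B\cap T_\beta\). By Lemma~\ref{main}(i) and (iii), there are \(\delta\in B\) with \(\beta\in a^\delta_\alpha\) and \(q\le p\) in \(R^\delta_\alpha\) forcing \(\delta\notin\dot Z\). But \(q\) forces \(\delta\in T_\beta\).
\end{proof}

If \(K_\beta\) is proper, then no \(S\in\F\) belongs to it, because \(E\setminus S\) does. So \(S\cap T_\beta\) is stationary in \(V[G]\). Taking \(\beta=0\) shows that the members of \(\F\) remain stationary.

Now work in \(V[G]\). Let \(Q\in\mathfrak{C}\) be \(S\)-Knaster for some \(S\in\F\), and let \(D_i\), \(i<\lambda\), be dense in \(Q\). Since \(\lambda^{<\kappa}=\lambda\), there is a nonempty suborder of size at most \(\lambda\) which is closed under the greatest lower bounds of Lemma~\ref{glb} and in which the trace of each \(D_i\) is dense. It is again an \(S\)-Knaster member of \(\mathfrak{C}\). So we may assume that \(Q\) is a poset on a subset of \(\lambda\). Choose \(\beta>0\) such that \(Q^*_\beta=Q\) and \(\langle D_i:i<\lambda\rangle\in V[G_\beta]\). The poset \(Q\) is in \(\mathfrak{C}\) in \(V[G_\beta]\) as well.

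Suppose that Case~2 occurred at stage \(\beta\), with the sequence \(\langle x_\delta:\delta\in E\rangle\). Then \(K_\beta\) is proper, so \(S\cap T_\beta\) is stationary. By Lemma~\ref{kill} it has no stationary subset on which the \(x_\delta\) are pairwise compatible. This contradicts the choice of \(Q\). Hence Case~1 occurred and \(Q_\beta=Q\).

Let \(F=\bigcup_{p\in G}p(\beta)\). Its elements are pairwise compatible in \(Q\). Given a condition \(p\) and a \(P_\beta\)-name \(\dot D\) for a dense subset of \(Q_\beta\), choose \(r\le p\rs\beta\) in \(P_\beta\) and \(x<\lambda\) such that \(r\) forces \(x\) to be a lower bound of \(p(\beta)\) lying in \(\dot D\). By Lemma~\ref{glue}, \(r\cup p\cup\{(\beta,x)\}\) is a condition. So \(F\) meets every dense subset of \(Q\) in \(V[G_\beta]\). For \(x,y\in F\), the conditions that are below both or incompatible with one of them form such a dense set, so \(F\) is directed. It generates a filter meeting every \(D_i\).

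Thus \(FA_\lambda(\mathfrak{K}(\F))\) holds in \(V[G]\). Applying it to the poset \({}^{<\kappa}2\), which has size \(\kappa\), gives \(2^\kappa>\lambda\). This completes the proof of Theorem~\ref{pos}.

\section{Conclusion}
Theorems~\ref{neg} and~\ref{pos} combine into an exact criterion.

\begin{theorem}\label{exact}
Assume GCH. For a nonempty family \(\F\) of subsets of \(E\), the following are equivalent.
\begin{enumerate}
\item \(\F\) is diagonally stationary.
\item \(FA_\lambda(\mathfrak{K}(\F))\) holds in a cofinality-preserving extension with \(\kappa^{<\kappa}=\kappa\).
\item \(FA_\lambda(\mathfrak{L}(\F))\) holds in a cofinality-preserving extension with \(\kappa^{<\kappa}=\kappa\).
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{pos} shows that (1) implies (2), and Lemma~\ref{layered} shows that (2) implies (3). If (1) fails, then it also fails in every cofinality-preserving extension, and Theorem~\ref{neg} refutes (3).
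\end{proof}

So the gap between Theorems~\ref{shelah} and~\ref{tx} closes at the order of two quantifiers. One may fix a stationary set first and then admit all posets that are Knaster on it in the stationary sense. One may not let the stationary set depend on the poset, even if there are only two disjoint sets to choose from and the poset is required to be layered on the chosen one. A related limitation on stationarily layered posets, concerning their infinite powers, was obtained by Lambie-Hanson and Rinot~\cite{LR3} from subadditive colorings.

The assumption \(\kappa^{<\kappa}=\kappa\) cannot be removed from Theorem~\ref{neg}. If \(\kappa\) is regular and \(2^\mu>\kappa\) for some \(\mu<\kappa\), a binary splitting argument of height \(\mu\) shows that every \(\kappa\)-compact poset with the \(\kappa^+\)-chain condition has a dense set of atoms. The forcing axiom then holds trivially.

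In the model of Theorem~\ref{pos} we have \(2^\kappa=\kappa^{++}\), so the axiom holds for any number of dense sets less than \(2^\kappa\). Our argument uses that the proper initial segments of the iteration have size \(\kappa^+\). We do not know whether the same axiom, for fewer than \(2^\kappa\) dense sets, is consistent with \(2^\kappa>\kappa^{++}\) relative to ZFC alone.

\end{document}
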